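\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\law}{Law}

\begin{document}

\title{Minimal Overshoot and the Prophet Inequality for Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{prophet problem for random walks} asks for the least constant $C_n$ such that $\E[\max_{k\le n}S_k^+]\le C_n\,\E[S_n^+]$ for every random walk with centered steps. In 1989 Klass proved that $C_n\le 2-1/n$, and observed that the simple random walk gives $C_n\ge 2-(\sqrt{\pi/2}+o(1))/\sqrt n$.

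We close the gap between these two orders. We show that $\sqrt n\,(2-C_n)$ converges to $\sqrt{2\pi}\,\kappa$, where $\kappa$ is the least \emph{mean overshoot} of a centered step distribution with unit variance. The limit lies between $1.027$ and $1.112$. Nearly extremal step distributions accumulate only at minimizers of the mean overshoot, and no minimizer is symmetric. In particular the simple random walk is not asymptotically extremal. Only a first moment of the steps is assumed. As a by-product, the constant $2$ in the maximal inequality $\E[\max_{k\le n}|S_k|]\le 2\,\E|S_n|$ can be lowered, uniformly over all $n$ and all centered random walks.
\end{abstract}

\maketitle

\section{Introduction}

Let $X,X_1,X_2,\dots$ be independent with a common law $\mu\ne\delta_0$ which is integrable and centered. Put $S_0=0$ and $S_k=X_1+\dots+X_k$. A gambler who must stop by time $n$, and who is paid the positive part of the walk, can expect at most $a_n:=\E[S_n^+]$, because $S^+$ is a submartingale. A prophet who sees the whole path can expect $m_n:=\E[\max_{0\le k\le n}S_k]$. The prophet problem for random walks is to find the largest possible advantage,
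\begin{align}\label{PP}\tag{PP}
C_n:=\sup\{m_n/a_n:\ \mu \text{ centered},\ \mu\neq\delta_0\}.
\end{align}
This problem is the subject of Klass's article \cite{Kl89}, whose results give
\begin{align}\label{KlassGap}
\frac1n\ \le\ 2-C_n\ \le\ \frac{\sqrt{\pi/2}+o(1)}{\sqrt n}.
\end{align}
To our knowledge neither bound has been improved since. Thus the order of $2-C_n$ was unknown, as was the nature of the walks which come closest to the supremum.

We determine the order, prove that $\sqrt n\,(2-C_n)$ converges, and express the limit through a variational problem in which $n$ no longer appears (Theorem~\ref{Main}).

\subsection{A motivating example --- the simple random walk}

For Brownian motion the reflection principle shows that the ratio in \eqref{PP} equals $2$. A random walk falls short of this value because it jumps over levels. We measure the shortfall by the \emph{defect}
\[
d_n:=2a_n-m_n=\E|S_n|-\E\Big[\max_{0\le k\le n}S_k\Big].
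\]
For the simple random walk $d_n\to 1/2$ and $a_n\sim\sqrt{n/2\pi}$, which is the upper bound in \eqref{KlassGap}. For other familiar laws of unit variance the limiting defect is larger: it is $0.516\dots$ for uniform, $0.582\dots$ for Gaussian and $0.707\dots$ for two-sided exponential steps, see \cite{CoMa05}. The simple random walk also attains Klass's bound $2-1/n$ for $n=1,2$. It is therefore a natural candidate for an asymptotic optimizer. We will see that it is not one.

\subsection{The minimal overshoot problem}

Consider the ladder epochs and ladder heights
\[
T^+:=\inf\{k\ge1:S_k>0\},\qquad T^-:=\inf\{k\ge1:S_k\le0\},\qquad H:=S_{T^+},\qquad K:=-S_{T^-}.
\]
With $\phi(t):=\E[e^{itX}]$, the Wiener--Hopf factorization states that
\begin{align}\label{WH}
1-\phi(t)=\big(1-\E[e^{itH}]\big)\big(1-\E[e^{-itK}]\big).
\end{align}
If $\mu$ has finite variance $\sigma^2$, then $H$ and $K$ are integrable and
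\begin{align}\label{Product}
2\,\E[H]\,\E[K]=\sigma^2,
\end{align}
see \cite[Sections XVIII.3 and XVIII.5]{Fe71}. In this case we define the \emph{mean overshoot}
\[
J(\mu):=\frac12\left(\frac{\E[H^2]}{2\,\E[H]}+\frac{\E[K^2]}{2\,\E[K]}\right)\in(0,\infty].
\]
For non-lattice $\mu$ the two fractions are the limiting expected overshoots of a distant upper and a distant lower level. Multiplying the steps by $\lambda>0$ multiplies $J$ by $\lambda$. The \emph{minimal overshoot problem} is
\begin{align}\label{MO}\tag{MinOS}
\kappa:=\inf\{J(\mu):\ \mu\text{ centered with variance }1\}.
\end{align}

\begin{theorem}\label{Existence}
Problem \eqref{MO} admits a minimizer, and
\[
0.4097<\tfrac12\sqrt{\tfrac72-2\sqrt2}\ \le\ \kappa\ <\ 0.4435 .
\]
Every minimizer has a finite third moment, has no atom at $0$, and is not symmetric.
\end{theorem}

\subsection{Asymptotics of the best constant}

Our main result links \eqref{PP} and \eqref{MO}, both for the values and for the optimizers.

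\begin{theorem}\label{Main}
As $n\to\infty$,
\[
C_n=2-\frac{\sqrt{2\pi}\,\kappa}{\sqrt n}+o\Big(\frac1{\sqrt n}\Big),\qquad\text{where}\quad 1.027<\sqrt{2\pi}\,\kappa<1.112 .
\]
Call a sequence $(\mu_n)$ of centered laws \emph{asymptotically extremal} if the walk with steps $\mu_n$ satisfies $m_n/a_n=C_n-o(n^{-1/2})$.
\begin{enumerate}
\item If $\mu$ minimizes \eqref{MO}, the constant sequence $\mu_n=\mu$ is asymptotically extremal.
\item If $(\mu_n)$ is asymptotically extremal and scaled so that $a_n=\sqrt{n/2\pi}$, then it is tight and each of its weak limit points minimizes \eqref{MO}.
\end{enumerate}
In particular no sequence of symmetric laws is asymptotically extremal.
\end{theorem}

For comparison, the constant in \eqref{KlassGap} is $\sqrt{\pi/2}=1.253\dots$

For a \emph{fixed} and sufficiently regular law, the convergence $d_n\to J(\mu)$ belongs to the theory of corrected diffusion approximations. The difficulty in Theorem~\ref{Main} is that the supremum in \eqref{PP} is taken before the limit. The law may depend on $n$, have infinite variance, spread its variance over many scales, or lie very close to a lattice. We show that a bounded defect forces a bounded truncated third moment, and that this is enough regularity to pass to the limit.

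We record two consequences.

\begin{corollary}\label{TwoSided}
There is a constant $C_*<2$ such that $\E[\max_{k\le n}|S_k|]\le C_*\,\E|S_n|$ for every $n$ and every random walk with centered steps.
\end{corollary}

\begin{corollary}\label{Hull}
For random walks in the plane with centered steps, the best constant in the inequality
$\E[\operatorname{perimeter}(\operatorname{conv}\{S_0,\dots,S_n\})]\le C\,\E\|S_n\|$
is $2C_n=4-(2\sqrt{2\pi}\,\kappa+o(1))/\sqrt n$.
\end{corollary}

\subsection{Further directions}
Two questions remain.
\begin{enumerate}
\item {\bf The minimizers:} We do not obtain a closed form for $\kappa$, and we do not identify the minimizers of \eqref{MO}. The best example below has two atoms. We do not know whether some minimizer has only two.
\item {\bf The two-sided constant:} Corollary~\ref{TwoSided} is proved by compactness and gives no value for $C_*$. Brownian motion shows that $C_*\ge\pi/2$.
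\end{enumerate}

\subsection{Background}

Prophet inequalities go back to Krengel and Sucheston \cite{KrSu77}; the classical theory is surveyed in \cite{HiKe92}. For sums of independent centered variables, Doob \cite[Chapter VII]{Do53} proved $\E[\max_{k\le n}|S_k|]\le 8\,\E|S_n|$. The works closest to ours are that of Klass \cite{Kl89}, quoted above, and that of Choi and Klass \cite{ChKl97}. The latter shows that $m_n\le 2a_n$ persists when the steps are not identically distributed, which lowers Doob's constant to $2$. A variant in which the gambler has to learn the walk from samples is studied in \cite{KlLeNo26}.

The overshoot constants, and their representation by Fourier integrals, are central to Siegmund's corrected diffusion approximations \cite{Si79,Si85}; see also \cite{BlGl06}. The constant term in the expansion of $m_n$ was computed for uniform steps by Coffman, Flajolet, Flatto and Hofri \cite{CFFH98}. Comtet and Majumdar \cite{CoMa05} treated a general fixed symmetric law. Under a fourth moment assumption they identify $\lim d_n$ with the integral in Lemma~\ref{FourierJ} below, and they show that this integral is positive. These expansions are not uniform in the law and hence give no upper bound for $C_n$. Our tools from fluctuation theory are the classical identities of Kac, Spitzer and Baxter.

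\subsection{Outline of the article}
In Section~\ref{sec:examples} we compute $J$ for two laws. Section~\ref{sec:prelim} collects facts on ladder variables, including a representation of the defect through non-negative terms. Theorem~\ref{Existence} is proved in Section~\ref{sec:minimal}. In Section~\ref{sec:brownian} we show that walks with $m_n/a_n\to2$ are asymptotically Brownian. Section~\ref{sec:defect} contains the main estimate, a uniform expansion of the defect for such walks. Theorem~\ref{Main} and its corollaries are deduced in Section~\ref{sec:proofs}.

\subsection{Frequently used notation}
\begin{itemize}
\item We write $x\wedge y=\min(x,y)$ and $\E[Z;E]=\E[Z\1_E]$.
\item $c$ and $C$ denote positive constants which may change from line to line.
\item $B$ is a standard Brownian motion.
\item When a sequence $(\mu_n)$ is considered, the symbols $X,S_k,\phi,a_k,m_k,d_k$ refer to $\mu_n$. The index $n$ may run through any infinite set of positive integers. We put
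\begin{align}\label{vLambda}
v:=\E[X^2;|X|\le\sqrt n\,],\qquad \Lambda:=\E\big[|X|\,(X^2\wedge n)\big].
\end{align}
\end{itemize}

\section{Particular step distributions}\label{sec:examples}

\subsection{The simple random walk}
Here $H=1$ and $K\in\{0,1\}$, so $J=1/2$.

\subsection{A skewed walk}\label{sec:skewed}
Let $\mu=\frac25\delta_3+\frac35\delta_{-2}$, which is centered with variance $6$. With $z=e^{it}$,
\[
1-\phi(t)=-\tfrac25\,z^{-2}(1-z)^2f(z),\qquad f(z):=z^3+2z^2+3z+\tfrac32 .
\]
We have $H\in\{1,2,3\}$ and $K\in\{0,1,2\}$. Put $g(z):=\sum_{j=0}^2\P(H>j)z^j$ and $q:=\P(K>1)/\P(K>0)$. Then
\[
1-\E[z^H]=(1-z)g(z),\qquad 1-\E[z^{-K}]=\P(K>0)\,(1-z^{-1})(1+qz^{-1}).
\]
By \eqref{WH}, $f(z)$ is a constant multiple of $g(z)(z+q)$. Hence $-q$ is a real root of $f$. Since $f$ is increasing on $\R$ and $f(-0.723)<0<f(-0.722)$, we have $0.722<q<0.723$. Moreover $f'(1)/f(1)=4/3$, so that
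\[
\frac{\E[H^2]}{2\,\E[H]}=\frac12+\frac{g'(1)}{g(1)}=\frac12+\frac43-\frac1{1+q},\qquad
\frac{\E[K^2]}{2\,\E[K]}=\frac12+\frac q{1+q}.
\]
Thus $J(\mu)=\frac53-\frac1{1+q}$. Scaling to unit variance we obtain
\begin{align}\label{Upper}
\kappa\le\frac1{\sqrt6}\Big(\frac53-\frac1{1.723}\Big)<0.4435 .
\end{align}

\section{Preliminaries on ladder variables}\label{sec:prelim}

\subsection{The defect as a sum of non-negative terms}

Kac's formula \cite{Ka54,Sp56} states that
\begin{align}\label{Kac}
m_n=\sum_{k=1}^n\frac{a_k}k .
\end{align}
As $\E[S_k^-]=a_k$, the expected maximum of the reflected walk $-S$ is also $m_n$. Since $\E[S_k/k\mid S_n]=S_n/n$ for $k\le n$, Jensen's inequality gives
\begin{align}\label{Concave}
a_k\ge \frac kn\,a_n\qquad(k\le n).
\end{align}

Put $I^+:=(0,\infty)$, $I^-:=(-\infty,0]$ and
\[
p_k^\pm:=\P(S_k\in I^\pm),\qquad q_k^\pm:=\P(T^\mp>k),\qquad h_k^\pm:=\E[|S_k|;T^\pm=k].
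\]
The sequences $q^\pm$ are non-increasing. The Spitzer--Baxter identity \cite[Section XVIII.3]{Fe71} says that, for $0\le s<1$ and $\lambda\ge0$,
\[
1-\E\big[s^{T^\pm}e^{-\lambda|S_{T^\pm}|}\big]=\exp\Big(-\sum_{k\ge1}\frac{s^k}k\,\E\big[e^{-\lambda|S_k|};S_k\in I^\pm\big]\Big).
\]
Write $Q_\pm(s):=\sum_{k\ge0}q_k^\pm s^k$, $h_\pm(s):=\sum_{k\ge1}h_k^\pm s^k$ and $A(s):=\sum_{k\ge1}a_ks^k/k$. Evaluating the identity and its derivative at $\lambda=0$ yields
\begin{align}\label{GF}
Q_\pm(s)=\exp\Big(\sum_{k\ge1}\frac{p_k^\pm}ks^k\Big),\qquad Q_+(s)Q_-(s)=\frac1{1-s},\qquad A=h_+Q_+=h_-Q_- .
\end{align}
It is convenient to work with a slightly enlarged defect,
\[
e_n:=2a_n-m_{n-1}=d_n+a_n/n .
\]

\begin{lemma}\label{Ladder}
For every $n\ge1$ and both choices of sign:
\begin{enumerate}
\item $e_n=\sum_{j=1}^n j\,\big(h_j^+q_{n-j}^++h_j^-q_{n-j}^-\big)$, and $d_n\ge a_n/n$.
\item $n\,q_n^\pm=\sum_{k=1}^np_k^\pm q_{n-k}^\pm$.
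\item With $b_n^\pm:=1+\sum_{k=1}^{n-1}p_k^\mp$ we have, for all $y>0$,
\[
e_n\ge \E[(\pm X-y)^+]\,\Big(b_n^\pm-\frac{n\,m_n}y\Big).
\]
\end{enumerate}
\end{lemma}

The inequality in (1) is Klass's bound $C_n\le2-1/n$.

\begin{proof}
By \eqref{GF}, $A^2=h_+h_-/(1-s)$. We take the logarithmic derivative and multiply by $sA$ to get
\[
2sA'-\frac{sA}{1-s}=s\,h_+'Q_++s\,h_-'Q_- .
\]
By \eqref{Kac}, the coefficient of $s^n$ gives the identity in (1). The inequality follows because $j\ge1$ and $\sum_jh_j^\pm q_{n-j}^\pm=a_n/n$. Assertion (2) follows by differentiating the first formula in \eqref{GF}.

For (3), define a measure on $\{1,\dots,n\}\times[0,\infty)$ by
\[
\nu(\{j\}\times dw):=q_{n-j}^\pm\,\P(T^\pm>j-1,\ |S_{j-1}|\in dw).
\]
Since $h_j^\pm=\E[(\pm X_j-|S_{j-1}|)^+;T^\pm>j-1]$, assertion (1) shows that
\[
e_n\ge\int j\,\E[(\pm X-w)^+]\,d\nu\ge\E[(\pm X-y)^+]\Big(\int j\,d\nu-\frac ny\int w\,d\nu\Big).
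\]
Now $\int j\,d\nu$ is the coefficient of $s^{n-1}$ in $(sQ_\mp)'Q_\pm=(1+\sum_kp_k^\mp s^k)/(1-s)$, which is $b_n^\pm$. By optional stopping, $\E[|S_{j-1}|;T^\pm>j-1]=\sum_{i\le j-1}h_i^\pm$. Hence $\int w\,d\nu$ is the coefficient of $s^{n-1}$ in $h_\pm Q_\pm/(1-s)=A/(1-s)$, which is $m_{n-1}\le m_n$.
\end{proof}

\subsection{Fourier representations}

From $|x|=\frac2\pi\int_0^\infty(1-\cos tx)\,t^{-2}dt$ we get $a_k=\frac1\pi\int_0^\infty\Re(1-\phi(t)^k)\,t^{-2}dt$. Together with \eqref{Kac} this gives
\begin{align}\label{FourierD}
d_n=\frac1\pi\int_0^\infty\Re P_n(\phi(t))\,\frac{dt}{t^2},\qquad P_n(z):=2(1-z^n)-\sum_{k=1}^n\frac{1-z^k}k .
\end{align}
The next formula is known under regularity assumptions, cf.\ \cite[Chapter X]{Si85}. We include a proof because we need it for all laws of finite variance, lattice laws included.

\begin{lemma}\label{FourierJ}
If $\mu$ is centered with variance $\sigma^2\in(0,\infty)$, then
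\[
J(\mu)=\frac1\pi\int_0^\infty\log\frac{\sigma^2t^2/2}{|1-\phi(t)|}\,\frac{dt}{t^2},
\]
and the integrand is non-negative.
\end{lemma}

\begin{proof}
Let $Z\in\{H,K\}$ and put $G_Z(z):=(1-\E[e^{izZ}])/(-iz\,\E[Z])$ for $\Im z\ge0$. This is the Fourier transform of the probability density $\P(Z>x)/\E[Z]$ on $(0,\infty)$, whose mean is $\E[Z^2]/(2\,\E[Z])$. In particular $|G_Z|\le1$.

The numerator and the denominator of $G_Z$ have positive real part on the open upper half-plane. The logarithm of such a function has bounded imaginary part. After a conformal map it therefore belongs to the Hardy space $H^2$ of the disc, and so it is the Poisson integral of its boundary values. Thus, for $y>0$,
\[
\frac{\log G_Z(iy)}y=\frac2\pi\int_0^\infty\frac{\log|G_Z(t)|}{t^2+y^2}\,dt .
\]
Letting $y\downarrow0$ and using monotone convergence, we find
\[
\frac{\E[Z^2]}{4\,\E[Z]}=-\frac1\pi\int_0^\infty\log|G_Z(t)|\,\frac{dt}{t^2}.
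\]
Finally, $|G_H(t)G_K(t)|=|1-\phi(t)|/(\sigma^2t^2/2)$ by \eqref{WH} and \eqref{Product}.
\end{proof}

We will also use that, for an absolute constant $c_1>0$,
\begin{align}\label{Elementary}
|e^{ix}-1-ix|\le\frac{x^2}2\big(1-c_1(x^2\wedge1)\big)\qquad(x\in\R).
\end{align}
Indeed, $e^{ix}-1-ix=-\frac{x^2}2\chi(x)$, where $\chi$ is the characteristic function of the density $2(1-s)$ on $[0,1]$. This density has positive variance, so $1-|\chi(x)|$ is of exact order $x^2$ near $0$. Moreover $|\chi(x)|<1$ for $x\neq0$, and $\chi$ vanishes at infinity.

\section{The minimal overshoot problem}\label{sec:minimal}

In this section we prove Theorem~\ref{Existence}. The upper bound for $\kappa$ is \eqref{Upper}. Throughout, $\mu$ is centered with variance $1$.

\subsection{Existence of a minimizer}
By \eqref{Elementary} and the inequality $\log(1/x)\ge1-x$,
\[
\log\frac{t^2/2}{|1-\phi(t)|}\ge c_1\,\E\big[X^2(t^2X^2\wedge1)\big].
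\]
Lemma~\ref{FourierJ} then gives $J(\mu)\ge\frac{2c_1}\pi\E|X|^3$. So minimizers have a finite third moment, and third moments are bounded along a minimizing sequence. A subsequence therefore converges weakly to a centered law of variance $1$. By Lemma~\ref{FourierJ} and Fatou's lemma this law is a minimizer.

\subsection{The lower bound}
The idea is that $H$ and $K$ cannot both be nearly deterministic. Take them to be independent and put $V:=\Var H+\Var K$. In terms of measures, \eqref{WH} reads
\[
\mu=\law(H)+\law(-K)-\law(H-K).
\]
It follows that $\beta:=\P(H>K)=\P(X\le0)\in(0,1)$, and that
\begin{align*}
\E[X^+]&=\E[H]-\E[H-K;H>K]\\
&=(1-\beta)\,\E[H]+\beta\,\E[K]-\Cov\big(H-K,\1_{\{H>K\}}\big).
\end{align*}
We also have $\E[X^+]=\Cov(X,\1_{\{X>0\}})$. Bounding both covariances by the Cauchy--Schwarz inequality, we obtain
\[
(1-\beta)\,\E[H]+\beta\,\E[K]\le\sqrt{\beta(1-\beta)}\,\big(1+\sqrt V\big).
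\]
By \eqref{Product} the left side is at least $\sqrt{2\beta(1-\beta)}$. Hence $V\ge(\sqrt2-1)^2$. Let $b$ be the larger of $\E[H]$ and $\E[K]$, so that the other one equals $1/(2b)$. Then
\[
4J(\mu)=\E[H]+\E[K]+\frac{\Var H}{\E[H]}+\frac{\Var K}{\E[K]}\ge b+\frac{\frac12+V}b\ge2\sqrt{\tfrac72-2\sqrt2}.
\]

\subsection{Properties of minimizers}
Suppose that $\mu=(1-\beta)\delta_0+\beta\nu$ for a probability $\nu$ and some $\beta\in(0,1)$. Then $\nu$ is centered with variance $1/\beta$, and Lemma~\ref{FourierJ} shows that $J(\mu)=J(\nu)\ge\kappa/\sqrt\beta>\kappa$. So a minimizer has no atom at $0$.

Now suppose that $\mu$ is a symmetric minimizer. We improve it by exchanging some mass with its mirror image. By Section~\ref{sec:examples}, $\mu$ is not the law of the simple random walk. As it has no atom at $0$, there are disjoint Borel sets $E_1,E_2\subseteq(0,\infty)$ of positive measure. Choose $\eps_1,\eps_2\in(0,1)$ such that the signed measure $\eta:=(\eps_1\1_{E_1}-\eps_2\1_{E_2})\,\mu$ satisfies $\int x\,d\eta=0$. Let $\check\eta$ be the image of $\eta$ under $x\mapsto-x$, and put
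\[
\tilde\mu:=\mu+\eta-\check\eta .
\]
This is a centered probability of variance $1$. Its characteristic function is
\[
\tilde\phi(t)=\phi(t)+2i\int\sin(tx)\,d\eta(x).
\]
Since $\phi$ is real, $|1-\tilde\phi|\ge|1-\phi|$. The inequality is strict on a non-empty open set because $\tilde\mu\ne\mu$. As $J(\mu)$ is finite, Lemma~\ref{FourierJ} gives $J(\tilde\mu)<J(\mu)$, a contradiction. This completes the proof of Theorem~\ref{Existence}.\qed

\section{Nearly extremal walks are Brownian}\label{sec:brownian}

Recall the quantities $v$ and $\Lambda$ from \eqref{vLambda}.

\begin{proposition}\label{Brownian}
Let $(\mu_n)$ be centered laws such that $m_n/a_n\to2$, scaled so that $a_n=\sqrt{n/2\pi}$. Then
\begin{align}\label{Lindeberg}
v\to1\qquad\text{and}\qquad\Lambda=o(\sqrt n).
\end{align}
Moreover $\E[\max_{k\le n}|S_k|]/\E|S_n|\to\pi/2$.
\end{proposition}

\begin{proof}
It suffices to find, within every subsequence, a further subsequence along which the conclusions hold. We may thus pass to subsequences freely. Until the last step we use the scaling $a_n=1$, so that $m_n\le2$ and $e_n\to0$.

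\smallskip\noindent{\bf Step 1.} We exclude very large steps. For either sign we claim the following.
\begin{itemize}
\item[(a)] If $\liminf b_n^\pm/n>0$, then $n\,\E[(\pm X-y)^+]\to0$ for some $y>0$.
\item[(b)] If $n\,\E[(\pm X-y)^+]\to0$ for some $y>0$, then the variables $\max_{0\le k\le n}(\pm S_k)$ are uniformly integrable, and $\liminf_n\min_{n/2\le k\le n}\P(\pm S_k>0)>0$.
\end{itemize}
Claim (a) is Lemma~\ref{Ladder}(3) with $y$ large. By reflection it suffices to prove (b) for the sign $+$. Let $\hat S$ be the walk with steps $X_k\wedge y$ and put $\hat M:=\max_{0\le k\le n}\hat S_k$. Then $0\le S_k-\hat S_k\le S_n-\hat S_n$ for $k\le n$, and $\E[S_n-\hat S_n]\to0$. By Markov's inequality $\P(\hat M>4)\le m_n/4\le1/2$. The steps of $\hat S$ are at most $y$, so the strong Markov property gives
\[
\P\big(\hat M>j(y+4)\big)\le2^{-j}\qquad(j\ge1).
\]
Thus $\E[\hat M^2]$ is bounded, and uniform integrability follows. For $n/2\le k\le n$, \eqref{Concave} gives
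\[
\tfrac12\le a_k\le\E[\hat M;S_k>0]+\E[S_n-\hat S_n]\le C\sqrt{\P(S_k>0)}+o(1).
\]
This proves (b).

Since $b_n^++b_n^-=n+1$, along a subsequence the hypothesis of (a) holds for one of the signs. The conclusion of (b) for that sign implies the hypothesis of (a) for the other sign. So all conclusions hold for both signs. That is, the variables $\max_{k\le n}|S_k|$ are uniformly integrable, and there are $y,c>0$ such that
\begin{align}\label{NoBig}
n\,\E[(|X|-y)^+]\to0,\qquad p_k^\pm\ge c\quad\text{for $n/2\le k\le n$ and $n$ large}.
\end{align}

\smallskip\noindent{\bf Step 2.} We show that the defect is also small at most earlier times. By Lemma~\ref{Ladder}(2) and \eqref{NoBig},
\[
\sum_{0\le l\le n/2}q_l^\pm\le\frac nc\,q_n^\pm\le\frac nc\,q_{n-j}^\pm\qquad(1\le j\le n).
\]
Applying Lemma~\ref{Ladder}(1) at the times $k\le n/2$ and at time $n$, we get
\begin{align}\label{Earlier}
0\le\sum_{k\le n/2}d_k\le\sum_{k\le n/2}e_k\le\sum_\pm\sum_{j\le n/2}j\,h_j^\pm\sum_{0\le l\le n/2}q_l^\pm\le\frac nc\,e_n=o(n).
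\end{align}

\smallskip\noindent{\bf Step 3.} We identify the limit. As $\E|S_n|=2$, we may assume that $S_n$ converges in law. The limit is then infinitely divisible, and $(S_{\lfloor nt\rfloor})_{t\ge0}$ converges in the Skorokhod topology to the corresponding L\'evy process $L$; see \cite[Theorems 15.12 and 16.14]{Ka02}. By uniform integrability $L$ is integrable and centered, and for $t\in[0,1]$
\[
a_{\lfloor nt\rfloor}\to a(t):=\E[L_t^+],\qquad m_{\lfloor nt\rfloor}\to m(t):=\E\Big[\sup_{s\le t}L_s\Big].
\]
The functions $a$ and $m$ are continuous, and $2a-m\ge0$. By \eqref{Earlier}, $m=2a$ on $[0,1/2]$. By \eqref{Kac}, $m(t)-m(t')=\int_{t'}^ta(s)\,ds/s$ for $0<t'<t\le1$. Hence $m(t)=2t\,m'(t)$ on $(0,1/2)$, and so $a(t)=\alpha\sqrt t$ on $[0,1/2]$. Here $\alpha>0$ by \eqref{Concave}.

Write $L=\sigma B+N$, where $N$ is a purely discontinuous centered L\'evy process independent of $B$, with L\'evy measure $\Pi$. Splitting the jumps at size $\eps$ gives
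\[
\E|N_t|\le\Big(t\int_{|x|\le\eps}x^2\,d\Pi\Big)^{1/2}+2t\int_{|x|>\eps}|x|\,d\Pi .
\]
Therefore $\E|N_t|=o(\sqrt t)$ as $t\downarrow0$, and $\alpha=\sigma/\sqrt{2\pi}$. It follows that $\sigma>0$ and
\[
\E[(\sigma B_{1/2}+N_{1/2})^+]=\E[(\sigma B_{1/2})^+].
\]
The function $x\mapsto\E[(\sigma B_{1/2}+x)^+]$ is strictly convex, so Jensen's inequality forces $N=0$. Thus $L=\sigma B$, and $a(1)=1$ gives $\sigma^2=2\pi$. Since $\E[\sup_{t\le1}|B_t|]=\sqrt{\pi/2}$ and $\E|B_1|=\sqrt{2/\pi}$, the last assertion of the proposition follows from uniform integrability.

\smallskip\noindent{\bf Step 4.} The classical criterion for convergence of a null array to a Gaussian law \cite[Theorem 5.15]{Ka02} shows that, for every $\eps>0$,
\[
n\,\P(|X|>\eps)\to0,\qquad n\Var(X\1_{\{|X|\le\eps\}})\to2\pi .
\]
Together with \eqref{NoBig}, the first relation gives $n\,\E[|X|;|X|>\eps]\to0$. As $X$ is centered, the second then gives $n\,\E[X^2;|X|\le\eps]\to2\pi$. We now return to the scaling of the statement, multiplying the steps by $\sqrt{n/2\pi}$. For every $\eps>0$ we obtain
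\[
\sqrt n\,\E[|X|;|X|>\eps\sqrt n\,]\to0,\qquad\E[X^2;|X|\le\eps\sqrt n\,]\to1 .
\]
Hence $v\to1$ and $\limsup\Lambda/\sqrt n\le\eps$, which proves \eqref{Lindeberg}.
\end{proof}

\section{A uniform expansion of the defect}\label{sec:defect}

The goal of this section is the following result.

\begin{proposition}\label{Defect}
Let $(\mu_n)$ be centered laws satisfying \eqref{Lindeberg}.
\begin{enumerate}
\item There is an absolute constant $c>0$ such that $d_n\ge c\Lambda$ for all large $n$.
\item If $(d_n)$ is bounded, then $(\mu_n)$ is tight. If in addition $\mu_n\to\mu$ weakly, then $\mu$ is centered with variance $1$ and $\liminf d_n\ge J(\mu)$.
\item If $\mu_n=\mu$ is a fixed law with variance $1$ and finite third moment, then $d_n\to J(\mu)$.
\end{enumerate}
\end{proposition}

We split the integral \eqref{FourierD} at a frequency of order $1/\Lambda$. Below it we linearize around the Gaussian characteristic function. Above it we replace $P_n$ by a logarithm. The two resulting terms detect the large and the small steps respectively, and all errors are small compared with $\Lambda$.

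Fix $\delta\in(0,1/10]$. In this section $c$, $C$ and the constants implied by $O(\cdot)$ are absolute, while $o(\cdot)$ refers to $n\to\infty$ with $\delta$ fixed. We always take $n$ large. In particular $0.9\le v\le1.1$, and $\Lambda\ge v^{3/2}\ge1/2$ by Jensen's inequality. Put
\[
t_0:=\frac\delta\Lambda\le2\delta,\qquad N:=\sqrt{nv},\qquad R:=Nt_0,\qquad u(t):=\frac{vt^2}2,\qquad r(t):=\phi(t)-1+u(t).
\]
By \eqref{Lindeberg}, $R\to\infty$.

\subsection{Estimates for the characteristic function}

\begin{lemma}\label{CF}
For $t>0$ and $k\ge1$:
\begin{enumerate}
\item $|r(t)|\le\Lambda t^3/6+2\Lambda t/n$.
\item $|\phi(t)|^2\le1-t^2/4$ if $t\le t_0$.
\item $\int_{t_0}^\infty|\phi(s)|^k\,s^{-2}ds\le C/(t_0^2\sqrt k)$.
\item $\displaystyle\log\frac{u(t)}{|1-\phi(t)|}+\frac{4\Lambda}{vnt}\ge\frac{c_1}v\,\E\big[X^2(t^2X^2\wedge1);|X|\le\sqrt n\,\big]\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
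We have
\begin{align}\label{rFormula}
r(t)=\E\Big[e^{itX}-1-itX+\frac{t^2X^2}2\1_{\{|X|\le\sqrt n\}}\Big].
\end{align}
The integrand has modulus at most $|tX|^3/6$ if $|X|\le\sqrt n$, and at most $2|tX|$ otherwise. Since $\E[|X|;|X|>\sqrt n\,]\le\Lambda/n$, assertion (1) follows.

The real part of the integrand is non-positive if $|X|>\sqrt n$, so $\Re r(t)\le\Lambda t^3/6$. For $t\le t_0$ this and (1) give $0\le\Re\phi(t)\le1-t^2/3$ and $|\Im\phi(t)|\le|r(t)|\le t/4$. This proves (2).

For (3), put $D(s):=(1-|\phi(s)|^2)^{1/2}=2^{-1/2}\|1-e^{is(X_1-X_2)}\|_{L^2}$. The triangle inequality shows that $D(s-s')\le D(s)+D(s')$. Let $s_j$ minimize $D$ on $[jt_0,(j+1)t_0]$. For $s$ in this interval, (2) gives
\[
\tfrac12|s-s_j|\le D(s-s_j)\le2D(s).
\]
Thus $|\phi(s)|^k\le e^{-k(s-s_j)^2/32}$, and the integral of $|\phi|^k$ over the interval is at most $C/\sqrt k$. Now multiply by $(jt_0)^{-2}$ and sum over $j\ge1$.

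Finally, \eqref{Elementary} yields
\[
|1-\phi(t)|\le\E|e^{itX}-1-itX|\le u(t)-\frac{c_1t^2}2\,\E\big[X^2(t^2X^2\wedge1);|X|\le\sqrt n\,\big]+\frac{2\Lambda t}n .
\]
Dividing by $u(t)$ and using $\log(1/x)\ge1-x$ we obtain (4).
\end{proof}

\subsection{Splitting the defect}

The Brownian counterpart of $P_n$ is
\[
F(s):=2(1-e^{-s})-\int_0^1\frac{1-e^{-sy}}y\,dy .
\]
Since $\frac1\pi\int_0^\infty(1-e^{-yt^2/2})\,t^{-2}dt=\sqrt{y/2\pi}$, we have
\begin{align}\label{Zero}
\int_0^\infty F(nu(t))\,\frac{dt}{t^2}=0 .
\end{align}
We also need the kernel
\[
\psi(\tau):=-F'(\tau^2/2)=\int_0^1e^{-y\tau^2/2}\,dy-2e^{-\tau^2/2}.
\]
It is elementary that
\begin{align}\label{psi}
|\psi(\tau)|\le C(1\wedge\tau^{-2}),\qquad 0\le\psi(\tau)\le2\tau^{-2}\ \text{ for }\tau\ge2,\qquad\int_0^\infty\psi(\tau)\,d\tau=0 .
\end{align}

\begin{lemma}\label{Split}
We have $d_n=I_1+I_2+O(\delta\Lambda)+o(\Lambda)$, where
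\[
I_1:=\frac n\pi\int_0^{t_0}\psi(Nt)\,\Re r(t)\,\frac{dt}{t^2},\qquad
I_2:=\frac1\pi\int_{t_0}^\infty\log\frac{u(t)}{|1-\phi(t)|}\,\frac{dt}{t^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{FourierD} and \eqref{Zero}, $\pi d_n=\int_0^\infty\Delta(t)\,t^{-2}dt$ with $\Delta:=\Re P_n(\phi)-F(nu)$.

\emph{Low frequencies.} Let $t\le t_0$ and $z_0:=e^{-u}$. By Lemma~\ref{CF}(2), every $z$ on the segment from $z_0$ to $\phi$ satisfies $|z|\le1-t^2/8$. For such $z$,
\[
|P_n''(z)|\le2n^2|z|^{n-2}+\sum_{k=2}^n(k-1)|z|^{k-2}\le C(n^2\wedge t^{-4}).
\]
Moreover $\phi-z_0=r+O(t^4)$, so $|\phi-z_0|\le C\Lambda(t^3+t/n)$ by Lemma~\ref{CF}(1).

The functions $y\mapsto(1-e^{-uy})/y$ and $y\mapsto e^{-uy}$ are positive and decreasing, and they are bounded by $u$ and $1$ respectively. We compare their sums with their integrals over $[0,n]$, and note that $ne^{-nu}(e^u-1)\le C$. This gives
\[
P_n(z_0)=F(nu)+O(t^2),\qquad P_n'(z_0)=\sum_{k=0}^{n-1}e^{-ku}-2ne^{-(n-1)u}=n\psi(Nt)+O(1).
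\]
Also $n|\psi(Nt)|\le Ct^{-2}$ by \eqref{psi}. Taylor's formula at $z_0$ now yields
\[
|\Delta(t)-n\psi(Nt)\Re r(t)|\le C\Big(t^2+|\Re r(t)|+\Lambda^2t^2+\frac{\Lambda^2t^2}{n^2}\,(n^2\wedge t^{-4})\Big).
\]
By \eqref{rFormula}, $|\Re r(t)|\le\Lambda t^3/6+\E[1-\cos tX;|X|>\sqrt n\,]$. Integrating against $t^{-2}dt$ over $(0,t_0]$, we obtain a total error of at most
\[
C\Big(t_0+\Lambda t_0^2+\frac\Lambda n+\Lambda^2t_0+\frac{\Lambda^2}{\sqrt n}\Big)=O(\delta\Lambda)+o(\Lambda).
\]

\emph{High frequencies.} For $|z|<1$,
\[
P_n(z)=2-\sum_{k=1}^n\frac1k-\log(1-z)-2z^n-\sum_{k>n}\frac{z^k}k .
\]
This applies to $z=\phi(t)$ for almost all $t$. With $\gamma$ denoting Euler's constant, $\sum_{k\le n}1/k=\log n+\gamma+o(1)$, and $F(s)+\log s\to2-\gamma$ as $s\to\infty$. For $t\ge t_0$ we have $nu\ge R^2/2\to\infty$. Hence, uniformly for almost all $t\ge t_0$,
\[
\Big|\Delta(t)-\log\frac{u(t)}{|1-\phi(t)|}\Big|\le o(1)+2|\phi(t)|^n+\sum_{k>n}\frac{|\phi(t)|^k}k .
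\]
By Lemma~\ref{CF}(3), the integral of the right side against $t^{-2}dt$ over $[t_0,\infty)$ is at most
\[
\frac{o(1)}{t_0}+\frac C{t_0^2\sqrt n}=o(\Lambda)+\frac{C\Lambda^2}{\delta^2\sqrt n}=o(\Lambda).\qedhere
\]
\end{proof}

\subsection{The linear term}

The kernel $\psi$ changes sign. Nevertheless every large step contributes positively to $I_1$.

\begin{lemma}\label{Linear}
There is an absolute constant $C_0\ge1$ such that
\[
I_1\ge c\,\E\big[|X|(X^2\wedge n);|X|\ge C_0/t_0\big]-o(\Lambda).
\]
Moreover $|I_1|\le C\,\E\big[|X|^3\wedge t_0X^4\big]$.
\end{lemma}

\begin{proof}
Put $Y:=X/N$. By \eqref{rFormula} and the substitution $\tau=Nt$, we have $I_1=v^{-1}N^3\,\E[W]$, where
\[
W:=\frac1\pi\int_0^R\psi(\tau)\rho(\tau)\,\frac{d\tau}{\tau^2},\qquad\rho(\tau):=\cos\tau Y-1+\frac{\tau^2Y^2}2\1_{\{|X|\le\sqrt n\}} .
\]
As $\int_0^\infty\psi=0$, the same integral taken over $(0,\infty)$ equals $\ell(Y)$, with
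\[
\ell(x):=\frac1\pi\int_0^\infty\psi(\tau)(\cos\tau x-1)\,\frac{d\tau}{\tau^2}.
\]
The function $\ell$ is even and twice continuously differentiable, and $\ell(0)=0$. Writing $g_y$ for the density of $B_y$, we compute
\[
\ell''(x)=-\frac1\pi\int_0^\infty\psi(\tau)\cos\tau x\,d\tau=2g_1(x)-\int_0^1g_y(x)\,dy=2|x|\,\P(B_1>|x|).
\]
Therefore $\ell(x)\ge c|x|(x^2\wedge1)$. We distinguish two cases and use \eqref{psi} in both.

If $|X|>\sqrt n$, then $\rho\le0$. As $\psi\ge0$ on $[R,\infty)$, we get $W\ge\ell(Y)\ge c|Y|$. Since $\psi$ is bounded, we also have $|W|\le C|Y|$. Thus $cn|X|\le N^3W\le Cn|X|$.

If $|X|\le\sqrt n$, then $|Y|\le2$ and $0\le\rho\le\frac12\tau^2Y^2\wedge\frac1{24}\tau^4Y^4$. This gives
\[
W\ge\ell(Y)-\frac{Y^2}{\pi R}\ge c|Y|^3-\frac{Y^2}{\pi R},\qquad W\ge-CY^4,\qquad|W|\le C\big(|Y|^3\wedge RY^4\big).
\]
For the middle bound note that only $\tau\le2$ can contribute negatively. Choose $C_0$ so large that the first bound gives $W\ge\frac c2|Y|^3$ when $|Y|\ge C_0/R$, that is, when $|X|\ge C_0/t_0$. In the opposite case the middle bound gives $W\ge-C|Y|^3/R$.

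Taking expectations proves the first assertion, with an error of at most $C\Lambda/R$. For the second assertion, observe that $t_0\sqrt n\ge1$. Hence $n|X|\le|X|^3\wedge t_0X^4$ whenever $|X|>\sqrt n$.
\end{proof}

\subsection{Proof of Proposition \ref{Defect}}

(1) We have $\int_{t_0}^\infty(t^2x^2\wedge1)\,t^{-2}dt\ge|x|\wedge t_0^{-1}$, and
\begin{align}\label{Correction}
\int_{t_0}^\infty\frac{4\Lambda}{vnt}\,\frac{dt}{t^2}=\frac{2\Lambda}{R^2}=o(\Lambda).
\end{align}
Since $C_0/t_0\le\sqrt n$ for large $n$, Lemma~\ref{CF}(4) yields
\[
I_2\ge c\,\E\big[|X|^3;|X|<C_0/t_0\big]-o(\Lambda).
\]
Combining this with Lemmas \ref{Split} and \ref{Linear}, we get $d_n\ge(c-C\delta)\Lambda-o(\Lambda)$. The constants do not depend on $\delta$, so a small choice of $\delta$ proves (1).

(2) By (1), $\Lambda$ is bounded, say by $\bar\Lambda$. For $0<b\le\sqrt n$,
\[
\E[|X|;|X|>b]\le\bar\Lambda/b^2,\qquad\E[X^2;b<|X|\le\sqrt n\,]\le\bar\Lambda/b .
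\]
So $(\mu_n)$ is tight, and since $v\to1$ every weak limit is centered with variance $1$. Suppose that $\mu_n\to\mu$, and let $\phi_\mu$ be the characteristic function of $\mu$. By Lemma~\ref{Linear}, $\liminf I_1\ge0$. We apply Fatou's lemma to the non-negative functions in Lemma~\ref{CF}(4), and use \eqref{Correction} and $t_0\le2\delta$. With Lemma~\ref{Split} this gives
\[
\liminf d_n\ge\frac1\pi\int_{2\delta}^\infty\log\frac{t^2/2}{|1-\phi_\mu(t)|}\,\frac{dt}{t^2}-C\delta\bar\Lambda .
\]
As $\delta\downarrow0$ the right side tends to $J(\mu)$, by Lemma~\ref{FourierJ}.

(3) Here $\Lambda\le\E|X|^3$. Also $v\le1$, so $I_2\le J(\mu)$ by Lemma~\ref{FourierJ}. Lemmas \ref{Split} and \ref{Linear} give
\[
\limsup d_n\le J(\mu)+C\,\E\big[|X|^3\wedge2\delta X^4\big]+C\delta\,\E|X|^3 .
\]
Letting $\delta\downarrow0$ and using dominated convergence, we find $\limsup d_n\le J(\mu)$. Conversely, (2) applies along every subsequence on which $d_n$ is bounded, so $\liminf d_n\ge J(\mu)$.\qed

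\section{Proof of the main theorem and its consequences}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{Main}]
By definition $2-C_n=\inf_\mu d_n/a_n$. Let $\mu$ be a minimizer of \eqref{MO}. By Theorem~\ref{Existence} it exists and has a finite third moment, so the constant sequence $\mu$ satisfies \eqref{Lindeberg}. The central limit theorem gives $a_n\sim\sqrt{n/2\pi}$, and Proposition~\ref{Defect}(3) gives $d_n\to\kappa$. For this law therefore $\sqrt n\,d_n/a_n\to\sqrt{2\pi}\,\kappa$, and
\begin{align}\label{Limsup}
\limsup\sqrt n\,(2-C_n)\le\sqrt{2\pi}\,\kappa .
\end{align}

Now let $(\mu_n)$ be any asymptotically extremal sequence; such sequences exist by the definition of $C_n$. Scale it so that $a_n=\sqrt{n/2\pi}$. Then
\[
\sqrt{2\pi}\,d_n=\sqrt n\,(2-C_n)+o(1).
\]
By \eqref{Limsup}, $\limsup d_n\le\kappa$, and in particular $m_n/a_n\to2$. Proposition~\ref{Brownian} shows that \eqref{Lindeberg} holds. By Proposition~\ref{Defect}(2) the sequence $(\mu_n)$ is tight. Along any subsequence converging weakly to some $\mu'$, the law $\mu'$ is centered with variance $1$ and
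\[
\kappa\le J(\mu')\le\liminf d_n\le\limsup d_n\le\kappa .
\]
Hence every limit point is a minimizer, and $d_n\to\kappa$ along the whole sequence. This proves the expansion of $C_n$ and assertion (2). Assertion (1) now follows from the first paragraph.

The numerical bounds come from Theorem~\ref{Existence}. So does the final statement, because weak limits of symmetric laws are symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{TwoSided}]
The walks $S$ and $-S$ have the same expected maximum. Hence
\[
\frac{\E[\max_{k\le n}|S_k|]}{\E|S_n|}\le\frac{2m_n}{2a_n}\le2-\frac1n .
\]
Suppose that the left side tends to $2$ along a sequence of pairs $(n,\mu)$. Then $n\to\infty$ and $m_n/a_n\to2$. Passing to a subsequence on which $n$ is strictly increasing, Proposition~\ref{Brownian} shows that the left side tends to $\pi/2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Hull}]
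We argue by projection, as Spitzer and Widom do in \cite{SpWi61}. By Cauchy's formula the perimeter equals $\int_0^\pi w_\theta\,d\theta$, where $w_\theta$ is the width of the convex hull in the direction $\mathbf e_\theta=(\cos\theta,\sin\theta)$. Each projected walk is centered, so $\E[w_\theta]\le C_n\,\E|\langle S_n,\mathbf e_\theta\rangle|$. Since $\int_0^\pi|\langle x,\mathbf e_\theta\rangle|\,d\theta=2\|x\|$, the expected perimeter is at most $2C_n\,\E\|S_n\|$. For a walk along a line the expected perimeter is $4m_n$ and $\E\|S_n\|=2a_n$. Hence the constant $2C_n$ cannot be lowered.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BlGl06} J.~Blanchet and P.~Glynn. Complete corrected diffusion approximations for the maximum of a random walk. \emph{Ann. Appl. Probab.}, 16:951--983, 2006.

\bibitem{ChKl97} K.~P. Choi and M.~J. Klass. Some best possible prophet inequalities for convex functions of sums of independent variates and unordered martingale difference sequences. \emph{Ann. Probab.}, 25(2):803--811, 1997.

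\bibitem{CFFH98} E.~G. Coffman, P.~Flajolet, L.~Flatto, and M.~Hofri. The maximum of a random walk and its application to rectangle packing. \emph{Probab. Engrg. Inform. Sci.}, 12:373--386, 1998.

\bibitem{CoMa05} A.~Comtet and S.~N. Majumdar. Precise asymptotics for a random walker's maximum. \emph{J. Stat. Mech.}, P06013, 2005. arXiv:cond-mat/0506195.

\bibitem{Do53} J.~L. Doob. \emph{Stochastic Processes}. Wiley, 1953.

\bibitem{Fe71} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Wiley, second edition, 1971.

\bibitem{HiKe92} T.~P. Hill and R.~P. Kertz. A survey of prophet inequalities in optimal stopping theory. \emph{Contemp. Math.}, 125:191--207, 1992.

\bibitem{Ka54} M.~Kac. Toeplitz matrices, translation kernels and a related problem in probability theory. \emph{Duke Math. J.}, 21:501--509, 1954.

\bibitem{Ka02} O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, second edition, 2002.

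\bibitem{Kl89} M.~J. Klass. Maximizing $E\max_{1\le k\le n}S_k^+/ES_n^+$: a prophet inequality for sums of i.i.d.\ mean zero variates. \emph{Ann. Probab.}, 17(3):1243--1247, 1989.

\bibitem{KlLeNo26} P.~Kleer, J.~van Leeuwaarden, and D.~Noordenbos. Sample-based prophet inequalities for random walks. arXiv:2609.26017, 2026.

\bibitem{KrSu77} U.~Krengel and L.~Sucheston. Semiamarts and finite values. \emph{Bull. Amer. Math. Soc.}, 83:745--747, 1977.

\bibitem{Si79} D.~Siegmund. Corrected diffusion approximations in certain random walk problems. \emph{Adv. in Appl. Probab.}, 11:701--719, 1979.

\bibitem{Si85} D.~Siegmund. \emph{Sequential Analysis: Tests and Confidence Intervals}. Springer, 1985.

\bibitem{Sp56} F.~Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.}, 82:323--339, 1956.

\bibitem{SpWi61} F.~Spitzer and H.~Widom. The circumference of a convex polygon. \emph{Proc. Amer. Math. Soc.}, 12:506--509, 1961.

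\end{thebibliography}

\end{document}
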